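# A short proof of self-similar asymptotics for a linear coagulation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niethammer, Nota, Throm and Velázquez studied the linear Smoluchowski equation for a particle absorbing obstacles whose volume density decays like $v^{-\sigma}$, with $5/3<\sigma<2$. They proved that it is well posed and that its solutions converge to a unique smooth self-similar profile. We give a short, self-contained proof of all these statements. It rests on one weighted $L^1$ inequality for distribution functions, which also gives a rate of convergence.

## 1. Introduction

### The theorem

Fix $\sigma\in(5/3,2)$ and put
$$
\alpha=\sigma-\tfrac53\in(0,\tfrac13),\qquad \mu=1/\alpha,\qquad K(y,v)=(y^{1/3}+v^{1/3})^2 .
$$
A particle of volume $y$ absorbs obstacles of volume $v$ at rate $g(v)K(y,v)\,dv$. The two cases of interest are $g=G_\infty$, where $G_\infty(v)=v^{-\sigma}$, and $g=G$, where
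$$
G\in L^1(0,\infty),\qquad 0\le G(v)\le C_0v^{-\sigma},\qquad \lim_{v\to\infty}v^\sigma G(v)=1. \tag{1}
$$

Measures are finite Borel measures on $[0,\infty]$, and weak convergence is tested against $C([0,\infty])$. We write $\langle\nu,\varphi\rangle=\int\varphi\,d\nu$, and $D_c\nu$ for the image of $\nu$ under $x\mapsto cx$.

A *test function* is a function on $[0,\infty]$ that is smooth on $[0,\infty)$ and constant on $[R,\infty]$ for some finite $R$. Test functions are dense in $C([0,\infty])$. Define
$$
L_g\varphi(y)=\int_0^\infty g(v)K(y,v)\,[\varphi(y+v)-\varphi(y)]\,dv,\qquad L_g\varphi(\infty)=0 .
$$
A *$g$-solution* is a weakly continuous curve $(f_t)_{t\ge0}$ of nonnegative measures such that, for all $t$ and all test functions,
$$
\langle f_t,\varphi\rangle=\langle f_0,\varphi\rangle+\int_0^t\langle f_s,L_g\varphi\rangle\,ds. \tag{2}
$$
This is equivalent to [1, Definition 2.1]; see Remark 1. Taking $\varphi=1$ shows that the total mass is conserved.

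**Theorem 1** ([1, Theorems 2.3, 2.4 and 2.5]). *Assume (1).*

**(a)** *For $g\in\{G,G_\infty\}$ and every nonnegative measure $f_0$ there is a unique $g$-solution starting from $f_0$. If $f_0(\{\infty\})=0$, then $f_t(\{\infty\})=0$ for all $t$.*

**(b)** *There is a unique probability measure $F$ on $[0,\infty)$ such that, for all test functions,*
$$
\mu\,\langle F,x\varphi'\rangle=\langle F,L_{G_\infty}\varphi\rangle. \tag{3}
$$
*It has a density in $C^\infty(0,\infty)$, and $\langle F,x^\beta+x^{-\gamma}\rangle<\infty$ for all $\beta\in(0,\alpha)$ and $\gamma>0$.*

**(c)** *If $f$ is a $G$-solution and $f_0$ is a probability measure on $[0,\infty)$, then $D_{t^{-\mu}}f_t\to F$ weakly as $t\to\infty$.*

The normalizations in (b) and (c) are partly implicit in [1]. They are needed because (2) and (3) are linear and $\delta_\infty$ solves both. Nothing is lost by making them. By linearity, the nonnegative solutions of (3) are exactly $aF+b\delta_\infty$ with $a,b\ge0$, and for arbitrary $f_0$ the limit in (c) is $f_0([0,\infty))F+f_0(\{\infty\})\delta_\infty$.

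### Previous work

Nota and Velázquez [2] derived the equation from a particle model, for lighter tails. Theorem 1 is due to Niethammer, Nota, Throm and Velázquez [1], and theirs is the only proof I know.

That proof applies the Hille–Yosida and Trotter–Kurtz theorems. Its main difficulty is to show that the resolvent of $L_{G_\infty}$ produces functions that are continuous at $0$. This takes a fundamental solution built from a Frobenius series, a nonlocal Dirichlet problem, a contour integral representation, and the location of all complex zeros of a sum of quotients of Gamma functions. The profile is then obtained from Tychonoff's fixed point theorem, and its smoothness from a bootstrap argument.

There are related probabilistic results. The operator $L_{G_\infty}$ corresponds to an increasing self-similar Markov process in the sense of Lamperti [3]. Bertoin and Caballero [4] used renewal theory to find the entrance law from $0$ and the large-time limit of such processes. Bertoin and Kortchemski [5] proved scaling limits for asymptotically self-similar chains started at large values. These results do not give uniqueness for (2), or part (c), where the rate is not homogeneous and the rescaled data concentrate at the singular point $0$. We use none of them.

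### What is new

For $p\in(\alpha,1/3)$ and $R>0$, set $W_R(x)=\min(x,R)^p$ and
$$
d_R(\nu,\tilde\nu)=\int_0^R\big|\nu([0,x))-\tilde\nu([0,x))\big|\,px^{p-1}dx,
\qquad
\|g\|_R=4\int_0^\infty|g(v)|\,v^{2/3}\,W_R(v)\,dv .
$$

**Theorem 2.** *There is $p\in(\alpha,1/3)$, depending only on $\sigma$, with the following property. Let $0\le g\le Cv^{-\sigma}$ for some $C$. Let $f$ be a $g$-solution and $h$ a $G_\infty$-solution, both of mass one. Then for all $R>0$ and $t\ge0$,*
$$
d_R(f_t,h_t)\le d_R(f_0,h_0)+t\,\|g-G_\infty\|_R. \tag{4}
$$

With $g=G_\infty$, this gives uniqueness. Uniqueness forces the solution starting from $\delta_0$ to be self-similar, which gives $F$. With $g$ a rescaling of $G$, the same inequality gives convergence, with the explicit error bound (15). No such bound is given in [1].

The proof needs no resolvent, fundamental solution, generation theorem or fixed point theorem. Beyond basic integration theory, it uses only the Arzelà–Ascoli theorem, Gronwall's lemma and Fourier inversion.

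Several ingredients have precedents. Power-weighted $L^1$ distances between primitives were used for Smoluchowski's equation by Fournier and Laurençot [6]. Fournier and Perthame [7] found non-expanding transport distances for other linear equations. Formula (13) below is an instance of Siegmund duality [8], and the sign argument after it is Kato's inequality. The recursion (17) is familiar for exponential functionals of Lévy processes [9], where decay of Mellin transforms has also been used to prove smoothness [10].

## 2. The flux

In this section $p\in(\alpha,1/3)$ is arbitrary, and $g$ is any measurable function with $|g|\le Cv^{-\sigma}$. The letter $C$ denotes constants that may change. Since $0<\alpha<p$,
$$
\|g\|_R\le C\int_0^\infty v^{-1-\alpha}W_R(v)\,dv\le CR^{p-\alpha}.
$$

We have the elementary inequality
$$
0\le K(y,v)\,[W_R(y+v)-W_R(y)]\le 4v^{2/3}W_R(v). \tag{5}
$$
For $y\ge R$ the bracket vanishes. For $y\le v$, use $K\le4v^{2/3}$ and the subadditivity of the concave function $W_R$. For $v<y<R$, the product is at most $4y^{2/3}\cdot vy^{p-1}\le4v^{p+2/3}$, because $p<1/3$.

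Let $\varphi$ be a test function that is constant on $[R,\infty]$. Then $|\varphi'|\le C_\varphi W_R'$ on $(0,R)$ for some constant $C_\varphi$. By (5) and dominated convergence, $L_g\varphi$ is continuous. It vanishes on $[R,\infty]$. Moreover, for probability measures $\nu,\tilde\nu$,
$$
\|L_g\varphi\|_\infty\le C_\varphi\|g\|_R,\qquad |\langle\nu-\tilde\nu,\varphi\rangle|\le C_\varphi\,d_R(\nu,\tilde\nu). \tag{6}
$$
The first bound follows from (5), and the second from $\langle\nu,\varphi\rangle=\varphi(\infty)-\int_0^R\varphi'(x)\,\nu([0,x))\,dx$.

The *flux* of a signed measure $\nu$ through $x>0$ is
$$
J_g\nu(x)=\int_{[0,x)}\int_{x-y}^\infty g(v)K(y,v)\,dv\;\nu(dy).
$$
Tonelli's theorem gives $\int_0^R (J_{|g|}|\nu|)\,W_R'\,dx=\langle|\nu|,L_{|g|}W_R\rangle$. By (5), the flux therefore converges absolutely for almost every $x$, and
$$
\int_0^R|J_g\nu(x)|\,px^{p-1}dx\le\|g\|_R\,|\nu|([0,\infty]),
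\qquad
\langle\nu,L_g\varphi\rangle=\int_0^\infty\varphi'(x)\,J_g\nu(x)\,dx. \tag{7}
$$
The identity in (7) holds for every test function, by Fubini's theorem.

**Lemma 3.** *Let $g\ge0$ and let $f$ be a $g$-solution of mass one. For almost every $x>0$,*
$$
f_t([0,x))=f_0([0,x))-\int_0^tJ_gf_s(x)\,ds\qquad\text{for all }t\ge0. \tag{8}
$$
*Moreover, for all $R>0$,*
$$
f_t([R,\infty])\le\langle f_0,\min(x/R,1)^p\rangle+CtR^{-\alpha}. \tag{9}
$$

*Proof.* Weak continuity makes $s\mapsto f_s$ a measurable kernel, so $J_gf_s(x)$ is jointly measurable. In (2) take $\varphi(y)=\int_y^\infty\psi$ with $\psi\in C_c^\infty(0,\infty)$. By (7), for each fixed $t$ the identity in (8) holds for almost every $x$.

Since $J_gf_s\ge0$ and $f_t([0,x))$ is left-continuous in $x$, it follows that $f_t([0,x))$ is nonincreasing in $t$ for every $x$. Outside a single null set of $x$, the identity holds for all rational $t$. It then holds for all $t$, because its left side is monotone and its right side is continuous.

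Integrating (8) against $px^{p-1}dx$ on $(0,R)$ and using (7) gives
$$
R^pf_t([R,\infty])\le\langle f_t,W_R\rangle\le\langle f_0,W_R\rangle+t\|g\|_R .
$$
Divide by $R^p$ to get (9). ∎

## 3. Proof of Theorem 2

Write $J=J_{G_\infty}$. Expanding $K$ and integrating in $v$ gives
$$
J\nu(x)=x^{-\alpha}\int_{[0,x)}B(y/x)\,\nu(dy), \tag{10}
$$
where, for $0\le u<1$,
$$
B(u)=\frac{(1-u)^{-\alpha}}{\alpha}+\frac{2u^{1/3}(1-u)^{-\alpha-1/3}}{\alpha+1/3}+\frac{u^{2/3}(1-u)^{-\alpha-2/3}}{\alpha+2/3}.
$$
We need only the following facts, which can be read off from this formula:
$$
B(0)=\mu>0,\qquad 0\le B'(u)\le Cu^{-2/3}(1-u)^{-\sigma}. \tag{11}
$$

Since $\sigma<2$, the integral $\int_0^1(u^{-\theta}-1)B'(u)\,du$ is finite for $0<\theta<1/3$. By dominated convergence it tends to $0$ as $\theta\downarrow0$. Fix $\theta\in(0,\frac13-\alpha)$ such that
$$
\int_0^1(u^{-\theta}-1)B'(u)\,du\le\mu, \tag{12}
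$$
and from now on let $p=\alpha+\theta$.

**Lemma 4.** *Let $\nu$ be a signed measure and $H(x)=\nu([0,x))$. Then*
$$
\int_0^R\operatorname{sgn}(H(x))\,J\nu(x)\,x^{p-1}dx\ge0 .
$$

*Proof.* Insert $B(y/x)=\mu+\int_0^1\mathbf 1_{\{ux\le y\}}B'(u)\,du$ into (10). For almost every $x$ this gives
$$
x^\alpha J\nu(x)=\mu H(x)+\int_0^1[H(x)-H(ux)]\,B'(u)\,du. \tag{13}
$$
The same formula for $|\nu|$, together with (7), shows that $|\nu|([ux,x))\,B'(u)\,x^{\theta-1}$ is integrable over $0<u<1$, $0<x<R$. This justifies Fubini's theorem here and below.

Put $I=\int_0^R|H(x)|\,x^{\theta-1}dx$, which is finite because $\theta>0$. For $0<u<1$,
$$
\operatorname{sgn}(H(x))\,[H(x)-H(ux)]\ge|H(x)|-|H(ux)|,
\qquad
\int_0^R|H(ux)|\,x^{\theta-1}dx\le u^{-\theta}I .
$$
Multiply (13) by $\operatorname{sgn}(H(x))\,x^{\theta-1}$ and integrate over $(0,R)$. The result is at least
$$
\Big(\mu-\int_0^1(u^{-\theta}-1)B'(u)\,du\Big)I,
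$$
which is nonnegative by (12). ∎

*Proof of Theorem 2.* Let $\nu_t=f_t-h_t$ and $H_t(x)=\nu_t([0,x))$. By (8), for almost every $x$ the function $t\mapsto H_t(x)$ is locally absolutely continuous, with derivative
$$
-J_gf_t(x)+Jh_t(x)=-J\nu_t(x)-J_{g-G_\infty}f_t(x).
$$
Hence
$$
|H_t(x)|\le|H_0(x)|-\int_0^t\operatorname{sgn}(H_s(x))\,J\nu_s(x)\,ds+\int_0^t|J_{g-G_\infty}f_s(x)|\,ds .
$$
Integrate against $px^{p-1}dx$ on $(0,R)$. By (7) we may exchange the integrals. The middle term, with its sign, contributes at most $0$ by Lemma 4. The last term contributes at most $t\|g-G_\infty\|_R$ by (7). ∎

## 4. Proof of Theorem 1

By linearity we may assume that $f_0$ has mass one.

### Step 1. Existence

Let $g\in\{G,G_\infty\}$, $g_n=g\mathbf 1_{(1/n,\infty)}$ and $a_n=\int_0^\infty g_n(v)K(n,v)\,dv<\infty$. Define an operator $Q_n$ on signed measures by
$$
\langle Q_n\nu,\varphi\rangle=\langle\nu,\mathbf 1_{[0,n]}L_{g_n}\varphi\rangle,\qquad\varphi\in C([0,\infty]).
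$$
It is bounded in total variation, $Q_n+a_n\mathrm{Id}$ preserves positivity, and $\langle Q_n\nu,1\rangle=0$. So the exponential series defines probability measures $f^n_t=e^{tQ_n}f_0$.

Let $\varphi$ be a test function that is constant on $[R,\infty]$. For $n\ge R$, the curve $f^n$ satisfies (2) for this $\varphi$, with $g_n$ in place of $g$. By (6), the functions $t\mapsto\langle f_t^n,\varphi\rangle$ are Lipschitz, uniformly in $n$.

Test functions are dense, and the probability measures on $[0,\infty]$ form a compact metrizable space. By the Arzelà–Ascoli theorem, a subsequence of $f^n$ converges weakly, for every $t$, to a weakly continuous curve $f$. The function $L_g\varphi$ is continuous, and
$$
\|L_{g_n}\varphi-L_g\varphi\|_\infty\le C_\varphi\|g_n-g\|_R\to0 .
$$
We can therefore pass to the limit in (2), and $f$ is a $g$-solution.

If $f_0(\{\infty\})=0$, then letting $R\to\infty$ in (9) gives $f_t(\{\infty\})=0$.

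### Step 2. Uniqueness

For $g=G_\infty$, uniqueness follows from (4) and (6).

For $g=G$, the number $a=\int_0^\infty G(v)K(R,v)\,dv$ is finite by (1). Let $\nu_t$ be the difference of two solutions with the same initial value. If a test function $\varphi$ vanishes on $[R,\infty]$ and $|\varphi|\le1$, then $|L_G\varphi|\le2a\mathbf 1_{[0,R)}$. Taking the supremum over such $\varphi$ in (2) gives
$$
|\nu_t|([0,R))\le2a\int_0^t|\nu_s|([0,R))\,ds .
$$
By Gronwall's lemma, $\nu_t$ vanishes on $[0,R)$ for every $R$. Its total mass is zero, so $\nu_t=0$. This proves (a).

### Step 3. The profile

For $c>0$ put $g^c(v)=c^\sigma g(cv)$. A change of variables gives
$$
L_g[\varphi(\cdot/c)](y)=c^{-\alpha}(L_{g^c}\varphi)(y/c). \tag{14}
$$
Thus, if $f$ is a $g$-solution, then $s\mapsto D_{1/c}f_{c^\alpha s}$ is a $g^c$-solution.

Let $h$ be the $G_\infty$-solution with $h_0=\delta_0$, and define $F=h_1$. By (a), $F$ is a probability measure on $[0,\infty)$. Rescaling preserves both $G_\infty$ and $\delta_0$, so uniqueness gives $h_t=D_{t^\mu}F$ for $t>0$. Differentiating (2) at $t=1$ gives (3).

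Conversely, let $\tilde F$ be a probability measure on $[0,\infty)$ satisfying (3). For a test function $\varphi$ and $t>0$, put $\varphi_t(x)=\varphi(t^\mu x)$. By (3) and (14),
$$
\frac d{dt}\langle D_{t^\mu}\tilde F,\varphi\rangle
=\frac\mu t\langle\tilde F,x\varphi_t'\rangle
=\frac1t\langle\tilde F,L_{G_\infty}\varphi_t\rangle
=\langle D_{t^\mu}\tilde F,L_{G_\infty}\varphi\rangle .
$$
Also $D_{t^\mu}\tilde F\to\delta_0$ as $t\downarrow0$. So $D_{t^\mu}\tilde F$ is a $G_\infty$-solution starting from $\delta_0$, and $\tilde F=h_1=F$.

### Step 4. Convergence

Let $f$ be as in (c), and put $c=t^\mu$. Apply (4) at time $1$ to the $G^c$-solution $s\mapsto D_{1/c}f_{ts}$ and to $h$. Since $d_R(\nu,\delta_0)=\langle\nu,W_R\rangle$ for every probability measure $\nu$, we obtain
$$
d_R(D_{t^{-\mu}}f_t,F)\le\int W_R(y/c)\,f_0(dy)+4\int_0^\infty\big|(cv)^\sigma G(cv)-1\big|\,v^{-1-\alpha}W_R(v)\,dv. \tag{15}
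$$
Both terms tend to $0$ as $t\to\infty$ by dominated convergence. For the first we use $f_0(\{\infty\})=0$, and for the second we use (1). As $R$ is arbitrary, (6) and the density of test functions give (c).

### Step 5. Moments

Since $B\ge\mu$, formula (10) gives $Jh_t(x)\ge\mu x^{-\alpha}h_t([0,x))$. By (8), for almost every $x$ the function $t\mapsto e^{\mu tx^{-\alpha}}h_t([0,x))$ is nonincreasing. Combining this with left-continuity in $x$, and applying (9) to $h$, we get
$$
F([0,x))\le e^{-\mu x^{-\alpha}},\qquad F([x,\infty])\le Cx^{-\alpha}\qquad(x>0). \tag{16}
$$
Hence $F(\{0\})=0$, and $\langle F,x^\beta+x^{-\gamma}\rangle<\infty$ for $0<\beta<\alpha$ and $\gamma>0$.

### Step 6. Smoothness

By (3) and (7), $\mu x\,F(dx)=JF(x)\,dx$ as measures on $(0,\infty)$. For $\operatorname{Re}z\ge0$ let $m(z)=\langle F,x^{-z}\rangle$, which converges absolutely by Step 5. Integrate $x^{-z-1}$ against both measures, use (10), and substitute $x=y/u$. This gives
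$$
\mu\,m(z)=b(z+\alpha)\,m(z+\alpha), \tag{17}
$$
where, for $\operatorname{Re}z\ge\alpha$,
$$
b(z)=\int_0^1u^{z-1}B(u)\,du=\frac1z\Big(\mu+\int_0^1(1-u^z)B'(u)\,du\Big).
$$
These integrals converge absolutely by (11).

For such $z$ we have $|1-u^z|\le\min(2,|z\log u|)\le2|z\log u|^{\sigma/2}$. By (11) and $\sigma<2$, the function $|\log u|^{\sigma/2}B'(u)$ is integrable on $(0,1)$. Therefore $|b(z)|\le C|z|^{-(1-\sigma/2)}$. Applying (17) $n$ times gives
$$
|m(is)|\le C^n\,m(n\alpha)\,|s|^{-n(1-\sigma/2)}\qquad(s\in\mathbb R\setminus\{0\},\ n\ge1).
$$

The function $s\mapsto m(is)$ is the Fourier transform of the image of $F$ under $x\mapsto\log x$. It decays faster than every power, so by Fourier inversion that image has a $C^\infty$ density on $\mathbb R$. Hence $F$ has a density in $C^\infty(0,\infty)$. This completes the proof of (b), and of Theorem 1. ∎

## 5. Remarks

**1. The definition of solution.** In [1] the test functions $\varphi_t$ may depend on time in a $C^1$ way. Taking products $\chi(t)\varphi(x)$ there gives (2).

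Conversely, let $f$ satisfy (2). Since $L_g\varphi$ is continuous, $t\mapsto\langle f_t,\varphi\rangle$ is $C^1$ for each fixed test function. Write
$$
\langle f_{t+\varepsilon},\varphi_{t+\varepsilon}\rangle-\langle f_t,\varphi_t\rangle
=\langle f_{t+\varepsilon},\varphi_{t+\varepsilon}-\varphi_t\rangle+\langle f_{t+\varepsilon}-f_t,\varphi_t\rangle .
$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\frac d{dt}\langle f_t,\varphi_t\rangle=\langle f_t,\partial_t\varphi_t+L_g\varphi_t\rangle$. The integral of this identity is the formulation in [1]. Our uniqueness proofs apply without change on a bounded time interval.

**2. A rate of convergence.** Let $0<\delta<\theta$. Suppose that $\langle f_0,x^\delta\rangle<\infty$ and $|v^\sigma G(v)-1|\le Cv^{-\delta}$. Since $W_R(x)\le R^{p-\delta}x^\delta$ and $p>\alpha+\delta$, the bound (15) gives
$$
d_R(D_{t^{-\mu}}f_t,F)=O(t^{-\mu\delta})\qquad\text{for each }R.
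$$

**3. Continuity at the origin.** Let $P_t\varphi(y)$ be the integral of a test function $\varphi$ against the $G_\infty$-solution starting from $\delta_y$. By (4) and (6),
$$
|P_t\varphi(y)-P_t\varphi(\tilde y)|\le C_\varphi\,|y^p-\tilde y^{\,p}|\qquad\text{for all }t\ge0 .
$$
The resolvent $\int_0^\infty e^{-t}P_{\lambda t}\varphi\,dt$, with $\lambda>0$, inherits this bound. So continuity at $0$, the main difficulty in [1], follows from Theorem 2, with a Hölder modulus.
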